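\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wt}{\tilde{W}}
\newcommand{\Grass}{\mathcal{G}r}
\newcommand{\Stop}{\Sigma^{\mathrm{top}}}

\begin{document}

\title[Components of minuscule affine Deligne-Lusztig varieties]
{Components of minuscule affine Deligne-Lusztig varieties via fixed points in a Weyl chamber}
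\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of the theorem of Hamacher and Viehmann on the $J_b(F)$-orbits of top-dimensional irreducible components of a minuscule affine Deligne-Lusztig variety. EL-charts and the sweep map are replaced by a fixed point argument in a Weyl chamber, and the geometry is handled by one Lang map. We also recover Nie's result that their surjection is always bijective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-archimedean local field of any characteristic, with uniformiser $\epsilon$. We write $L$ for its completed maximal unramified extension, $k$ for the residue field of $L$ and $\sigma$ for the Frobenius. Consider a reductive group scheme $G$ over $\Ocal_F$ with a maximal torus and a Borel subgroup $T\subset B$ and with absolute Weyl group $W$. Put $K=G(\Ocal_L)$, and $\epsilon^\eta=\eta(\epsilon)$ for $\eta\in X_*(T)$. A dominant cocharacter $\mu$ and an element $b\in G(L)$ define the affine Deligne-Lusztig variety
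\[
 X_\mu(b)=\{gK\in G(L)/K\mid g^{-1}b\sigma(g)\in K\epsilon^\mu K\}
\]
in the affine Grassmannian $\Grass_G$ (see \cite{Zhu17,BS17} for mixed characteristic). As only its topology matters here, we pass to perfections and describe subschemes by their $k$-points. The $\sigma$-centraliser $J_b(F)$ of $b$ permutes the set $\Stop(X_\mu(b))$ of irreducible components of maximal dimension.

Chen and Zhu conjectured that the orbits are indexed by a basis of a weight space in the representation of highest weight $\mu$ of the dual group. The weight is a coset $\tilde\lambda+(1-\sigma)X_*(T)$ approximating the Newton point $\nu_b$ from below, see Section~\ref{sec lambda}. The aim of this paper is a short proof of the following result on the minuscule case.

\begin{theorem}[{Hamacher, Viehmann \cite[Thm.~1.4]{HV18}}]\label{thm main}
Assume that $\mu$ is minuscule and that $[b]\in B(G,\mu)$. Then one has a canonical surjection
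\[
 \phi\colon W.\mu\cap[\tilde\lambda+(1-\sigma)X_*(T)]\twoheadrightarrow J_b(F)\backslash\Stop(X_\mu(b)).
\]
It is bijective under either of the following conditions.
\begin{enumerate}
\item The group $G$ is split.
\item All $\sigma$-conjugacy classes of $\Cent_G(\nu_b)$ contained in $[b]$ are superbasic.
\end{enumerate}
\end{theorem}

We also obtain the more precise form \cite[Thm.~5.12]{HV18}. It identifies the source of $\phi$ with the set of orbits of a parabolic subgroup of $J_b(F)$, see Theorem~\ref{thm P}.

The proof has two steps. We cut $X_\mu(b)$ into strata indexed by cocharacters $\chi$, and attach to $\chi$ a second cocharacter $\chi^\flat$, its cotype. Finding the strata with a given cotype $\eta$ amounts to solving
\[
 \eta=v-w\sigma v
\]
for a Weyl group element $w$ and a point $v$ of a Weyl chamber. Banach's fixed point theorem gives existence, and comparing two norms gives uniqueness (Section~\ref{sec comb}). In the second step, a Lang map relates each stratum to one Schubert cell in the flag variety $K\epsilon^\mu K/K$. This yields its dimension and shows that its components form one orbit (Section~\ref{sec geom}).

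\begin{remark}
(a) For superbasic $b$, the proof in \cite{HV18} passes to Weil restrictions of $\GL_n$. There it uses the cell decomposition by EL-charts \cite{Ham15} and the bijectivity of the sweep map \cite{TW18}. The general case follows by a separate reduction in the style of \cite{GHKR06}, which needs the dimension formula and a lifting result in families. Nie \cite{Nie22} proved the whole conjecture of Chen and Zhu, and Hamacher \cite{Ham20} extended this to very special level. Both take the minuscule superbasic case from \cite{HV18}. Zhou and Zhu \cite{ZZ20} obtained the numerical form of the conjecture using the base change fundamental lemma.

(b) None of these results is used below. We rely on the standard structure theory of reductive groups over local fields, on the facts about $\sigma$-conjugacy classes recalled in Section~\ref{sec lambda}, and on Lang's theorem. The dimension of $X_\mu(b)$ comes out of the proof.

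(c) The strata and the recipe for $\chi^\flat$ are due to Nie \cite{Nie22}. For Iwahori orbits and basic $b$, Proposition~\ref{prop strata} is \cite[Prop.~2.9]{Nie22}, which also rests on the Lang map. The notation $\chi^\flat$ and the expression of the dimension through it appear in \cite{Shi26}.

(d) For $\sigma=1$, Lemma~\ref{lem cone} is part of a theorem of Waldspurger \cite{Wal07}, which Bibikov and Zhgoon \cite{BZ09} reproved with Brouwer's fixed point theorem. A deformation like the one in our proof occurs in \cite{Mei09}. The idea of inverting the sweep map through fixed points of a non-expanding map of a Weyl chamber is due to McCammond, Thomas and Williams \cite{MTW19}, who work with rational parking functions. Our main observation is that the combinatorial part of Theorem~\ref{thm main} follows, for all groups at once, from a twisted form of Waldspurger's theorem.
\end{remark}

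The proof of Theorem~\ref{thm main} ends with Section~\ref{sec geom}. In Section~\ref{sec inj} we add a short proof of the following complement.

\begin{proposition}[Nie \cite{Nie22}]\label{prop inj}
The map $\phi$ is always bijective.
\end{proposition}

\section{Definition of $\lambda$ and of the cotype}\label{sec lambda}

\subsection{Approximation of the Newton point}

Let $Y=X_*(T)$ and $V=Y\otimes\RR$. We write $v^\diamond$ for the average of the $\sigma$-orbit of $v\in V$, and $\rho$ for half the sum of the positive roots. The group $\Wt=\Norm_G(T)(L)/T(\Ocal_L)=Y\rtimes W$ acts on $V$, the class $t^\eta$ of $\epsilon^\eta$ being translation by $\eta$. Let $\kappa_G$ denote both the Kottwitz map and the projections of $Y$ and $\Wt$ to the coinvariants $\pi_1(G)_\sigma$. Put $\nu=\nu_b$ and $M_\nu=\Cent_G(\nu)$. Levi subgroups are always defined over $F$. The following facts hold for $G$ and likewise for its Levi subgroups \cite{Kot85,Kot14}.
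\begin{enumerate}
\item[(K1)] If $\eta\in Y$ and $\kappa_G(\eta)=\kappa_G(b)$, then $\nu-\eta^\diamond$ lies in the span of the coroots. A basic class, that is one with central Newton point, is determined by $\kappa_G$.
\item[(K2)] The class $[b]$ has a representative in $M_\nu(L)$ with Newton homomorphism $\nu$. Its $\sigma$-centraliser lies in $M_\nu(L)$.
\item[(K3)] A lift of $x\in\Wt$ has Kottwitz point $\kappa_G(x)$. Its Newton homomorphism $\nu_x$ is given by $(x\sigma)^n=t^{n\nu_x}$ for sufficiently divisible $n$.
\end{enumerate}

For a $\sigma$-orbit $O$ of simple roots put $\beta_O=(\alpha^\vee)^\diamond$, where $\alpha\in O$. These vectors are linearly independent, and $\langle\rho,\beta_O\rangle=1$. For $\eta\in Y$ with $\kappa_G(\eta)=\kappa_G(b)$ we can write
\[
 \nu-\eta^\diamond=\sum_O c_O(\eta)\beta_O .
\]
Two such $\eta$ differ by an element of $(1-\sigma)Y$ and an integral combination of simple coroots. The former does not change the $c_O$, while adding $\alpha^\vee$ for $\alpha\in O$ lowers $c_O$ by $1$ and preserves the other coefficients. Hence the $\eta$ with $0\le c_O(\eta)<1$ for all $O$ form one coset
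\[
 \lambda=\tilde\lambda+(1-\sigma)Y\subset Y .
\]
This is the invariant $\lambda_G(b)$ of \cite[\S~2.1]{HV18}. We have $\langle\rho,\tilde\lambda-\eta\rangle=\sum_O\lfloor c_O(\eta)\rfloor$. So if all $c_O(\eta)$ are non-negative, then
\begin{equation}\label{eq max}
 \langle\rho,\eta\rangle\le\langle\rho,\tilde\lambda\rangle,\quad\text{with equality if and only if }\eta\in\lambda .
\end{equation}

\subsection{Choice of a representative}\label{ssec rep}

Take $b$ as in (K2). Let $M\subset M_\nu$ be a standard Levi subgroup which is minimal among those meeting the $M_\nu(L)$-$\sigma$-conjugacy class of $b$, and replace $b$ by an element of the intersection. Its Newton homomorphism is still $\nu$. It is superbasic in $M$, that is, no $M(L)$-$\sigma$-conjugate lies in a proper Levi subgroup of $M$. Let $P=MN$ be the standard parabolic subgroup, and put
\[
 \Lambda=\{\eta\in Y\mid \kappa_M(\eta)=\kappa_M(b)\text{ and }c_O(\eta)\ge0\text{ for all }O\}.
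\]
If $\kappa_M(\eta)=\kappa_M(b)$, then $c_O(\eta)=0$ for the orbits $O$ outside $M$, by (K1). So the coset $\lambda$ is the same for $M$ as for $G$. In particular $\lambda\subset\Lambda$.

\begin{lemma}\label{lem top}
Let $\mu$ be minuscule. If $W.\mu$ meets $\Lambda$, then it meets $\lambda$.
\end{lemma}
\begin{proof}
Choose $\eta\in W.\mu\cap\Lambda$ with $\langle\rho,\eta\rangle$ maximal, and suppose that $c_O(\eta)\ge1$ for some $O$. A group with a superbasic element has an adjoint group which is a product of groups $\Res_{F'/F}\PGL_n$ with $F'/F$ unramified \cite[\S~3.1]{CKV15}. Let $O_1,\dots,O_{n-1}$ be the orbits, in their usual order, in the factor of $M^{\rm ad}$ containing $O$. Put $c_i=c_{O_i}(\eta)$ and $c_0=c_n=0$. Let $i$ be the first index at which $c_i$ is maximal. Then $c_i\ge1$ and
\[
 \sum_{\alpha\in O_i}\langle\alpha,\eta\rangle=\sum_{\alpha\in O_i}\langle\alpha,\eta^\diamond-\nu\rangle=c_{i-1}-2c_i+c_{i+1}<0 .
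\]
So $\langle\alpha,\eta\rangle=-1$ for some $\alpha\in O_i$. Then $s_\alpha\eta=\eta+\alpha^\vee$ lies in $W.\mu\cap\Lambda$, contrary to the choice of $\eta$.
\end{proof}

Let $E$ be the quotient of $V$ by the common kernel of the roots of $M$. Its base alcove is given by $0<\alpha<1$ for the positive roots $\alpha$ of $M$. The stabiliser $\Omega_M\subset\Wt_M$ of this alcove maps isomorphically onto $\pi_1(M)$. For $x\in\Omega_M$ the map $x\sigma$ fixes the barycentre $\bar e$ of the alcove, so lifts of $x$ are basic in $M$ by (K3). After $\sigma$-conjugation in $M(L)$ we may therefore assume, by (K1), that $b$ lifts an element $x_b\in\Omega_M$.

Let $\tau=x_b\sigma$, an affine transformation of $V$, and fix $n>0$ with $\tau^n=t^{n\nu}$. Averaging a lift of $\bar e$ over $1,\tau,\dots,\tau^{n-1}$ gives a lift $e\in V$ with
\begin{equation}\label{eq e}
 \tau e=e+\nu\qquad\text{and}\qquad\langle\alpha,e\rangle\notin\ZZ\ \text{ for all roots $\alpha$ of $M$.}
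\end{equation}

\begin{definition}\label{def cotype}
For $\chi\in Y$ let $u_\chi\in W_M$ be the unique element such that $u_\chi^{-1}(\chi-e)$ is $M$-dominant, and put $g_\chi=t^\chi u_\chi$. The cotype of $\chi$ is
\[
 \chi^\flat\coloneqq(g_\chi^{-1}\tau g_\chi)(0)=u_\chi^{-1}(\tau\chi-\chi)\in Y .
\]
\end{definition}

\section{Cotypes for superbasic elements}\label{sec comb}

In this section we determine the image and the fibres of $\chi\mapsto\chi^\flat$. The cocharacter $\mu$ plays no role. We fix a scalar product on $E$ invariant under $W_M$ and $\sigma$. Let $C\subset E$ be the closed \emph{antidominant} chamber. It is $\sigma$-stable and meets every $W_M$-orbit exactly once. In particular, for $z\in C$ and $w\in W_M$,
\begin{equation}\label{eq fix}
 w\sigma z=z\quad\Longrightarrow\quad\sigma z=z=wz .
\end{equation}
For $v'\in C$ the vector $wv'-v'$ is a non-negative combination of simple coroots. Hence
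\begin{equation}\label{eq ineq}
 (v,wv')\le(v,v')\qquad\text{for }v,v'\in C,
\end{equation}
with strict inequality if $v$ is an interior point of $C$ and $wv'\ne v'$.

\subsection{Two lemmas on fixed points}

\begin{lemma}\label{lem sb}
Let $x\in\Wt_M$ with $\kappa_M(x)=\kappa_M(b)$, and assume that $x\sigma$ fixes a point $v\in E$. Then $v$ is its only fixed point, $v$ is the barycentre of an alcove, and $x\sigma$ is conjugate to $\tau$ under $\Wt_M$.
\end{lemma}
\begin{proof}
A lift of $x$ is basic in $M$ by (K3). By (K1) it is $\sigma$-conjugate to $b$ in $M(L)$, hence superbasic. Suppose that the linear part $w\sigma$ of $x\sigma$ fixes some $z\ne0$ in $E$. After conjugation by $W_M$ we may assume $z\in C$. By \eqref{eq fix}, the roots vanishing on $z$ then define a proper Levi subgroup of $M$ containing the lifts of $x$. This is impossible, so $v$ is unique.

Let $\mathfrak c$ be an alcove whose closure contains $v$. There is an element $\gamma$ of the affine Weyl group of $M$ with $\gamma v=v$ and $\gamma x\sigma\mathfrak c=\mathfrak c$. Then $\gamma x\sigma$ fixes both $v$ and the barycentre of $\mathfrak c$. By the first part, applied to $\gamma x$, these points agree. So $x\sigma$ stabilises $\mathfrak c$, and after conjugation we may assume $x\in\Omega_M\cong\pi_1(M)$. Now $\kappa_M(x)=\kappa_M(x_b)$ says that $x\sigma$ and $\tau$ are conjugate under $\Omega_M$.
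\end{proof}

\begin{lemma}\label{lem cone}
Let $\eta\in E$.
\begin{enumerate}
\item The equation $\eta=v-w\sigma v$ has a solution $(v,w)\in C\times W_M$ if and only if $(\eta,z)\ge0$ for all $\sigma$-invariant $z\in C$.
\item If $(v,w)$ and $(v',w')$ are solutions with $v,v'$ in the interior of $C$, then $w=w'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The condition is necessary, since $(v-w\sigma v,z)=(\sigma v,z)-(w\sigma v,z)\ge0$ by \eqref{eq ineq}. Assume that it holds. Let $p\colon E\to C$ send a vector to its $W_M$-conjugate in $C$. By \eqref{eq ineq}, $p$ does not increase distances. So for $0<\theta<1$ the map $v\mapsto\theta\,\sigma^{-1}p(v-\eta)$ is a contraction of $C$ and has a fixed point $v_\theta$. This means that
\[
 w\sigma v_\theta=\theta(v_\theta-\eta)
\]
for some $w\in W_M$. Let $\theta\to1$ along a sequence on which $w$ is constant. If the $v_\theta$ have an accumulation point $v$, then $(v,w)$ is a solution. Otherwise $|v_\theta|\to\infty$, and we may assume that $v_\theta/|v_\theta|$ tends to some $z\in C$. Then $w\sigma z=z$, so $z$ is $\sigma$-invariant by \eqref{eq fix}. Pairing the displayed equation with $z$ gives
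\[
 (1-\theta)(v_\theta,z)=-\theta(\eta,z)\le0 .
\]
This contradicts $(v_\theta,z)/|v_\theta|\to1$.

(2) Taking norms in $v-v'=w\sigma v-w'\sigma v'$ gives $(\sigma v,\sigma v')=(\sigma v,w^{-1}w'\sigma v')$. By the strict form of \eqref{eq ineq}, $w^{-1}w'$ fixes the regular vector $\sigma v'$.
\end{proof}

\subsection{Characterisation of cotypes}

Let $\Wt_M^\tau$ be the centraliser of $\tau$ in $\Wt_M$. It fixes $\bar e$, which by Lemma~\ref{lem sb} is the only fixed point of $\tau$ in $E$. Thus $\Wt_M^\tau\subset\Omega_M$.

\begin{proposition}\label{prop cotype}
The map $\chi\mapsto\chi^\flat$ induces a bijection $\Wt_M^\tau\backslash Y\to\Lambda$.
\end{proposition}
\begin{proof}
The $g_\chi$ are exactly the elements $g\in\Wt_M$ with $g^{-1}\bar e\in C$, and $\chi=g_\chi(0)$. Hence $\chi\mapsto g_\chi^{-1}\tau g_\chi$ identifies $\Wt_M^\tau\backslash Y$ with the set of conjugates of $\tau$ having a fixed point in $C$. By Lemma~\ref{lem sb}, these are the maps $t^\eta w\sigma$ with $\eta\in Y$ and $w\in W_M$ such that $\kappa_M(\eta)=\kappa_M(b)$ and such that $\eta=v-w\sigma v$ holds in $E$ for some $v\in C$. The cotype corresponds to $t^\eta w\sigma\mapsto\eta$.

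Lemma~\ref{lem sb} also shows that $v$ is an interior point of $C$. So Lemma~\ref{lem cone}~(2) gives injectivity. For $\sigma$-invariant $z\in E$ we have
\begin{equation}\label{eq pair}
 (\eta,z)=(\eta^\diamond,z)=-\sum_Oc_O(\eta)(\beta_O,z),
\end{equation}
where $O$ runs over the orbits in $M$. These $\beta_O$ form a basis of $E^\sigma$, and $z\in C$ means that all $(\beta_O,z)\le0$. By Lemma~\ref{lem cone}~(1), the image is therefore $\Lambda$.
\end{proof}

\begin{example}
For $M=\GL_5$ and slope $2/5$ we have $\tilde\lambda=(0,0,1,0,1)$. The solution for $\eta=\tilde\lambda$ is $5v=(0,2,3,4,6)$, since $5(v+\nu-\eta)=(2,4,0,6,3)$ is a permutation of it. Its entries are the sorted levels of the Dyck path $0,2,4,6,3,0$. In this way the equation inverts the sweep map.
\end{example}

\section{Irreducible components of the strata}\label{sec geom}

From now on $\mu$ is minuscule. We abbreviate $X=X_\mu(b)$ and $y_\chi=\epsilon^\chi K\in\Grass_G$. Let $\Phi(g)=b\sigma(g)b^{-1}$, so that $J\coloneqq J_b(F)$ is the group of fixed points of $\Phi$.

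\subsection{The strata}\label{ssec strata}

This subsection does not use that $b$ is superbasic. It applies to any standard Levi subgroup $M\subset M_\nu$ containing $b$ and any $e\in V$ satisfying \eqref{eq e}.

For $v\in V$ and $r\ge0$ let $H_{v,r}\subset P(L)$ be generated by the groups
\[
 \zeta(1+\epsilon^i\Ocal_L)\quad(\zeta\in Y,\ i>r),\qquad
 U_\alpha(\epsilon^i\Ocal_L)\quad(\alpha\text{ a root of }P,\ i>\langle\alpha,v\rangle+r),
\]
where $U_\alpha$ is the root subgroup. Put $H_v=H_{v,0}$. These are the intersections of $P(L)$ with Moy--Prasad groups \cite[\S~2]{MP94}. The $H_{v,r}$ form a descending sequence of normal subgroups of $H_v$ whose successive quotients are finite-dimensional $k$-vector spaces. The quotients $H_v/H_{v,r}$ are connected unipotent groups with inverse limit $H_v$. On generators one sees that $\Phi(H_{v,r})=H_{\tau v,r}$.

Let $\xi$ be the sum of the coroots of $N$. It is fixed by $W_M$ and $\sigma$, and pairs positively with the roots of $N$. We only consider points $v=e-s\xi$ with $s\ge0$. They satisfy $\tau v=v+\nu$. As $\nu$ pairs non-negatively with all roots of $P$, it follows that $\Phi(H_{v,r})\subset H_{v,r}$.

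The groups $H_v$ grow with $s$. Their union is $H=I^+N(L)$, where $I^+$ is the pro-unipotent radical of the Iwahori subgroup $I\subset M(L)$ attached to $e$. We have $\Phi(H)=H$. The Iwasawa and Bruhat decompositions \cite[\S~3.3]{Tit79} give
\begin{equation}\label{eq dec}
 \Grass_G=\coprod_{\chi\in Y}Hy_\chi,\qquad P(L)=\coprod_{g\in\Wt_M}N(L)\,IgI .
\end{equation}

\begin{proposition}\label{prop strata}
The stratum $X\cap Hy_\chi$ is non-empty if and only if $\chi^\flat\in W.\mu$. In this case, for all large $s$, the group $J\cap H_v$ acts transitively on the irreducible components of $X\cap H_vy_\chi$, and their dimension is
\[
 d(\chi^\flat)\coloneqq\langle\rho,\mu+\chi^\flat-2\nu\rangle .
\]
\end{proposition}
\begin{proof}
Let $\ell(h)=h^{-1}\Phi(h)$ and $\Grass_\mu=K\epsilon^\mu K/K$. Since $b\sigma(y_\chi)=y_{\tau\chi}$, we have for $h\in H$
\[
 hy_\chi\in X\iff\ell(h)y_{\tau\chi}\in\epsilon^\chi\Grass_\mu .
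\]
Let $S_\chi$ be the stabiliser of $y_\chi$ in $H$. It is generated by $H\cap T(L)$ and those $U_\alpha(\epsilon^i\Ocal_L)\subset H$ with $i\ge\langle\alpha,\chi\rangle$. In particular it is connected.

\smallskip\noindent\emph{Claim 1.} The intersection $Hy_{\tau\chi}\cap\epsilon^\chi\Grass_\mu$ is empty unless $\chi^\flat\in W.\mu$. In that case it equals $S_\chi y_{\tau\chi}$ and has dimension $\langle\rho,\mu+\chi^\flat\rangle$.

As $\mu$ is minuscule, $K$ acts on $\Grass_\mu$ through $G(k)$, and $\Grass_\mu$ is a partial flag variety. By the definition of $u_\chi$, the image of $\epsilon^{-\chi}S_\chi\epsilon^\chi$ in $G(k)$ is the unipotent radical of $u_\chi Bu_\chi^{-1}$. So the decomposition into Schubert cells reads
\[
 \epsilon^\chi\Grass_\mu=\coprod_{\eta\in W.\mu}S_\chi\,y_{\chi+u_\chi\eta}.
\]
The cell of $\eta$ has dimension $\#\{\alpha>0\mid\langle\alpha,\eta\rangle=1\}=\langle\rho,\mu+\eta\rangle$. By \eqref{eq dec} the cells lie in distinct $H$-orbits. As $\tau\chi=\chi+u_\chi\chi^\flat$, the claim follows.

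\smallskip\noindent\emph{Claim 2.} The group $\Gamma$ of $\Phi$-fixed points in $\bar H=H_v/H_{v,r}$ is finite and is the image of $J\cap H_v$. The map $\bar\ell\colon\bar H\to\bar H$ induced by $\ell$ is the quotient map for left multiplication by $\Gamma$.

On each successive quotient of the filtration of $H_v$, the map $\Phi$ is $\sigma$-linear, though possibly not bijective. So $\Phi-1$ is an endomorphism of a vector group with differential $-1$, hence surjective with finite kernel. Thus $\Gamma$ is finite, and successive approximation gives $\ell(H_{v,r})=H_{v,r}$ for all $r\ge0$. If $h\in H_v$ maps into $\Gamma$, then $\ell(h)=\ell(h')$ for some $h'\in H_{v,r}$, and $hh'^{-1}\in J\cap H_v$ has the same image as $h$. Finally, $\bar\ell$ is the orbit map of $1$ for the action of $\bar H$ on itself by $\Phi$-conjugation. This action is transitive with stabiliser $\Gamma$, which proves the claim.

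\smallskip
By Claim~1 the stratum is empty if $\chi^\flat\notin W.\mu$, so assume $\chi^\flat\in W.\mu$. Choose $s$ and then $r$ so large that $S_\chi$ and $S_{\tau\chi}$ lie between $H_{v,r}$ and $H_v$. Denote their images in $\bar H$ by a bar. Claim~1 gives
\[
 X\cap H_vy_\chi\cong\bar\ell^{-1}(\bar S_\chi\bar S_{\tau\chi})/\bar S_\chi .
\]
The set $\bar S_\chi\bar S_{\tau\chi}$ is an orbit of a connected group, hence locally closed and irreducible. By Claim~2 its preimage is non-empty of the same dimension, and $\Gamma$ permutes the components of the preimage transitively. So $J\cap H_v$ is transitive on the components of $X\cap H_vy_\chi$, and their dimension is
\[
 \langle\rho,\mu+\chi^\flat\rangle-\delta,\qquad\text{where }\delta=\dim\bar S_\chi-\dim\bar S_{\tau\chi}.
\]
As $\Phi$ identifies $H_v/S_\chi$ with $\Phi(H_v)/S_{\tau\chi}$, we have $\delta=\dim H_v/\Phi(H_v)$. Therefore $n\delta=\dim H_v/H_{v+n\nu}=\langle2\rho,n\nu\rangle$.
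\end{proof}

The decomposition \eqref{eq dec} also holds over algebraically closed extensions of $k$. So the generic point of an irreducible component $Z$ of $X$ lies in $H_vy_\chi$ for a unique $\chi$ and all large $s$. We call $\chi$ the \emph{index} of $Z$. Then $Z$ is the closure of a component of $X\cap H_vy_\chi$, and Proposition~\ref{prop strata} gives
\begin{equation}\label{eq dim}
 \dim Z=d(\chi^\flat).
\end{equation}
It also shows that $\dim X$ is the maximum of the $d(\chi^\flat)$ with $\chi^\flat\in W.\mu$, and that for each $\chi$ attaining this maximum, the components of index $\chi$ form exactly one orbit under $J\cap H$.

\subsection{Orbits of top-dimensional components}

Let $M$ and $e$ again be as in Section~\ref{ssec rep}.

\begin{theorem}\label{thm P}
Sending a component to the cotype of its index defines a bijection
\[
 (J\cap P(L))\backslash\Stop(X)\longrightarrow W.\mu\cap\lambda .
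\]
If $X$ is non-empty, then $\dim X=d(\tilde\lambda)$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop cotype} and~\ref{prop strata}, the cotypes of the non-empty strata are the elements of $W.\mu\cap\Lambda$. If there are none, both sides are empty. Otherwise Lemma~\ref{lem top} and \eqref{eq max} show that $d$ attains its maximum on this set exactly on $W.\mu\cap\lambda$. Hence $\dim X=d(\tilde\lambda)$, and the index identifies $(J\cap H)\backslash\Stop(X)$ with $\{\chi\mid\chi^\flat\in W.\mu\cap\lambda\}$.

Let $j\in J\cap P(L)$ lie in $N(L)IgI$. Applying $\Phi$ gives $g\in\Wt_M^\tau\subset\Omega_M$. So $g$ normalises $I$, and $jHy_\chi=Hy_{g\chi}$ for all $\chi$. Conversely, every $g\in\Wt_M^\tau$ has a lift in $J\cap M(L)$, by Lang's theorem for $\Phi$ on $T(\Ocal_L)$. Thus $J\cap P(L)$ acts on indices through a surjection onto $\Wt_M^\tau$. Proposition~\ref{prop cotype} finishes the proof.
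\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Define $\phi$ as the inverse of the bijection in Theorem~\ref{thm P}, followed by the projection to $J\backslash\Stop(X)$. It is surjective, and it is bijective if and only if every $J\cap P(L)$-orbit in $\Stop(X)$ is $J$-stable. In case~(1) its source has at most one element. In case~(2) we have $M=M_\nu$, so $J\subset P(L)$ by (K2). The following remark shows that $\phi$ is canonical.
\end{proof}

\begin{remark}
The sets $J_b(F)\backslash\Stop(X_\mu(b))$ for different $b\in[b]$ are canonically identified. We check that $\phi$ is independent of the choices in Section~\ref{ssec rep}.

Write $\tilde\lambda=v-w\sigma v$ in $E$ with $v\in C$. By Lemma~\ref{lem sb}, $v$ is regular and $w$ fixes no $\sigma$-invariant $z\ne0$ in $C$. So $(\tilde\lambda,z)=(\sigma v,z-w^{-1}z)>0$ for all such $z$. By \eqref{eq pair}, the orbits $O$ in $M$ are thus exactly those with $c_O(\tilde\lambda)\neq0$. Hence $[b]$ determines $M$. It also determines $\kappa_M(b)=\kappa_M(\tilde\lambda)$, and with it the class of $b$ in $M(L)$.

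Let $b'=m^{-1}b\sigma(m)$ with $m\in IgI$ be another lift of an element of $\Omega_M$, with associated map $\tau'$. The Bruhat decomposition gives $\tau'=g^{-1}\tau g$, so $g$ fixes $\bar e$. The isomorphism $m\colon X_\mu(b')\to X_\mu(b)$ then changes the index $\chi$ to $g\chi$. Since $g_{g\chi}=gg_\chi$, it preserves cotypes.
\end{remark}

\section{Injectivity in the general case}\label{sec inj}

To prove Proposition~\ref{prop inj} we let the point $e$ move in the affine space
\[
 A=\{a\in V\mid\tau a=a+\nu\}.
\]
Call $a\in A$ generic if no root of $M_\nu$ takes an integral value on it. No such root is constant and integral on the line $e+\RR\xi\subset A$, so the generic points are dense. For $v\in V$ let $W_v$ be its stabiliser in the affine Weyl group of $M_\nu$. This is a finite reflection group. Let $N_\nu$ be the unipotent radical of the standard parabolic subgroup with Levi factor $M_\nu$.

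For generic $a$, Definition~\ref{def cotype} and Section~\ref{ssec strata} apply to $(M_\nu,a)$ in place of $(M,e)$. The strata are then cut out by the orbits of $I_aN_\nu(L)$, where $I_a\subset M_\nu(L)$ is the Iwahori subgroup of $a$. Fix $Z\in\Stop(X)$. Let $\chi_a$ be its index for $(M_\nu,a)$, and let $g_a\in\Wt_{M_\nu}$ and $\eta_a=(g_a^{-1}\tau g_a)(0)$ be the associated element and cotype. By \eqref{eq dim} and Theorem~\ref{thm P},
\begin{equation}\label{eq eta}
 \langle\rho,\eta_a\rangle=\langle\rho,\tilde\lambda\rangle .
\end{equation}

\begin{lemma}\label{lem const}
The cotype $\eta(Z)\coloneqq\eta_a$ does not depend on the generic point $a$.
\end{lemma}
\begin{proof}
As $A$ is connected, it suffices to compare generic points $a,a'$ whose $M_\nu$-alcoves both contain some $a_0\in A$ in their closure. Then $I_a$ and $I_{a'}$ lie in the parahoric subgroup $Q\subset M_\nu(L)$ of $a_0$. The orbits of $QN_\nu(L)$ on $\Grass_G$ are indexed by $W_{a_0}\backslash Y$. So $\chi_{a'}\in W_{a_0}\chi_a$, that is $g_{a'}\in W_{a_0}g_aW_{M_\nu}$. The points $g_a^{-1}a_0$ and $g_{a'}^{-1}a_0$ are thus conjugate under $W_{M_\nu}$. Both are $M_\nu$-antidominant, so they are the same point $v$, and $g_{a'}\in g_aW_v$.

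The map $\tau_a=g_a^{-1}\tau g_a$ sends $v$ to $v+\nu$, so it normalises $W_v=W_{v+\nu}$. Hence $\eta_{a'}\in W_v\eta_a$. Let $\eta$ be any point of this orbit. Then $\kappa_G(\eta)=\kappa_G(b)$, and $t^\eta w\sigma\in W_v\tau_a$ for some $w\in W_{M_\nu}$. Therefore $v+\nu=\eta+w\sigma v$, and
\[
 \nu-\eta^\diamond=(w\sigma v-\sigma v)^\diamond
\]
is a non-negative combination of the $\beta_O$. By \eqref{eq max} and \eqref{eq eta}, both $\eta_a$ and $\eta_{a'}$ maximise $\rho$ on the orbit. Applying the reflections in $W_v$, we see that a maximiser $\eta$ satisfies $\langle\alpha,\eta-v\rangle\ge0$ for all positive roots $\alpha$ of $M_\nu$ that are integral on $v$. These inequalities define a closed chamber of $W_v$, which meets the orbit only once.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop inj}]
Let $\chi$ be the index of $Z$ for $(M,e)$, and take a generic point $a=e-s\xi$ with $s$ large. The generic point of $Z$ lies in $H_ay_\chi\subset I_aN_\nu(L)y_\chi$, and $u_\chi^{-1}(\chi-a)$ is dominant. So $g_a=g_\chi$ and $\eta(Z)=\chi^\flat$. By Theorem~\ref{thm P} it remains to show that $\eta(jZ)=\eta(Z)$ for all $j\in J$.

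The Iwahori subgroup $I_a$ is $\Phi$-stable. By the Bruhat decomposition of $M_\nu(L)$ and Lang's theorem, $J$ is therefore generated by $J\cap I_a$ and $J\cap\Norm_{M_\nu}(T)(L)$. Elements of the first group preserve all strata for $(M_\nu,a)$. Let $j$ lie in the second group. Its image $g\in\Wt_{M_\nu}$ commutes with $\tau$, so $ga$ is a generic point of $A$, and $I_{ga}=jI_aj^{-1}$. The element of $\Wt_{M_\nu}$ associated with $jZ$ at the point $ga$ is thus $gg_a$, which gives the same cotype as $g_a$. By Lemma~\ref{lem const} we conclude that $\eta(jZ)=\eta(Z)$.
\end{proof}

\begin{thebibliography}{GHKR06}

\bibitem[BS17]{BS17} B.~Bhatt, P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017).

\bibitem[BZ09]{BZ09} P.~V.~Bibikov, V.~S.~Zhgoon, \emph{On tilings related to discrete reflection groups}, Izv. Math. \textbf{73} (2009), 1101--1109.

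\bibitem[CKV15]{CKV15} M.~Chen, M.~Kisin, E.~Viehmann, \emph{Connected components of affine Deligne-Lusztig varieties in mixed characteristic}, Compos. Math. \textbf{151} (2015), 1697--1762.

\bibitem[GHKR06]{GHKR06} U.~G\"ortz, T.~Haines, R.~Kottwitz, D.~Reuman, \emph{Dimensions of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006).

\bibitem[Ham15]{Ham15} P.~Hamacher, \emph{The dimension of affine Deligne-Lusztig varieties in the affine Grassmannian}, Int. Math. Res. Not. (2015), arXiv:1312.0486.

\bibitem[Ham20]{Ham20} P.~Hamacher, \emph{On the geometry of affine Deligne-Lusztig varieties for quasi-split groups}, arXiv:2012.09880.

\bibitem[HV18]{HV18} P.~Hamacher, E.~Viehmann, \emph{Irreducible components of minuscule affine Deligne-Lusztig varieties}, Algebra Number Theory \textbf{12} (2018), arXiv:1702.08287.

\bibitem[Kot85]{Kot85} R.~Kottwitz, \emph{Isocrystals with additional structure}, Compos. Math. \textbf{56} (1985), 201--220.

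\bibitem[Kot14]{Kot14} R.~Kottwitz, \emph{$B(G)$ for all local and global fields}, arXiv:1401.5728.

\bibitem[MTW19]{MTW19} J.~McCammond, H.~Thomas, N.~Williams, \emph{Fixed points of parking functions}, arXiv:1901.02906.

\bibitem[Mei09]{Mei09} E.~Meinrenken, \emph{Tilings defined by affine Weyl groups}, Pacific J. Math. \textbf{242} (2009), arXiv:0811.3880.

\bibitem[MP94]{MP94} A.~Moy, G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994), 393--408.

\bibitem[Nie22]{Nie22} S.~Nie, \emph{Irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. \textbf{10} (2022), arXiv:1809.03683.

\bibitem[Shi26]{Shi26} R.~Shimada, \emph{On $\mathbb J$-strata with parahoric stabilizers in affine Deligne-Lusztig varieties}, arXiv:2606.03062.

\bibitem[TW18]{TW18} H.~Thomas, N.~Williams, \emph{Sweeping up zeta}, Selecta Math. \textbf{24} (2018), arXiv:1512.01483.

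\bibitem[Tit79]{Tit79} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part~1 (1979), 29--69.

\bibitem[Wal07]{Wal07} J.-L.~Waldspurger, \emph{Une remarque sur les syst\`emes de racines}, J. Lie Theory \textbf{17} (2007).

\bibitem[ZZ20]{ZZ20} R.~Zhou, Y.~Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. \textbf{8} (2020), arXiv:1811.11159.

\bibitem[Zhu17]{Zhu17} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017).

\end{thebibliography}

\end{document}
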